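# Envy-Free Cake Cutting for Families: Tight Bounds on the Number of Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of a cake among $k$ families with $n$ members in total, where the members of a family share one bundle but value it differently. Segal-Halevi and Nitzan showed that $O(nk)$ cuts suffice to make every member envy-free. Their lower bounds, for this requirement and for the weaker one that half of each family be envy-free, are only linear in $n$. We show that $nk$ is the right order for both. If every member must be envy-free, then $(k-1)(n-k+1)$ cuts can be necessary, whatever the family sizes. This bound is exact when $k$ is a prime power, and asymptotically exact whenever $n-k$ grows faster than $k^{0.525}$. If only half of each family must be envy-free, the worst case is still $\Theta(nk)$ cuts for all $k\ge3$ and $n\ge18k$. Both lower bounds extend to approximate envy-freeness and to indivisible items on a line.

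## 1 Introduction

In *cake cutting*, a heterogeneous divisible resource is shared among parties who disagree about the worth of its parts. The parties are often groups. A plot of land goes to a household, and time on an instrument goes to a research team. Everyone in the group then uses the same bundle, while judging it by her own valuation.

A standard goal is *envy-freeness*: nobody should prefer another bundle to her own. For $k$ individuals, Stromquist (1980) proved that this can be achieved with $k-1$ cuts, so that each bundle is an interval. Segal-Halevi and Nitzan (2016, 2019) extended the question to $k$ fixed *families* with $n$ members in total. They call a division *unanimously* envy-free if no member is envious, and *democratically* envy-free if at least half of the members of each family are not envious. Such divisions always exist, but the bundles may have to be disconnected. The natural measure of this fragmentation is the number of cuts.

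Segal-Halevi and Nitzan showed that $(k-1)(n-1)$ cuts always suffice for unanimous envy-freeness, and that $n-1$ may be needed. For democratic envy-freeness, a single cut suffices when $k=2$. For $k\ge3$, their bounds are again linear in $n$ from below and of order $nk$ from above. The upper bounds come from making nearly all of the relevant members exactly indifferent among all bundles, which is much more than envy-freeness asks for.

This leaves a gap of order $k$ in both cases. Does envy-freeness for families really cost as much as exact indifference? If so, does it help that any half of each family may be left envious? We answer both questions.

### 1.1 Our Contributions

We begin in Section 3 with unanimous envy-freeness. We prove that $(k-1)(n-k+1)$ cuts are needed in the worst case, for every choice of family sizes. The bound is exact when $k$ is a prime power; for example, $k$ couples then need exactly $k^2-1$ cuts. For arbitrary $k$, it is tight up to a factor $1+o(1)$ whenever $(n-k)/k^{0.525}\to\infty$.

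Our main result, in Section 4, is that democratic envy-freeness needs $\Omega(nk)$ cuts for all $k\ge3$ and $n\ge18k$. This matches the upper bound up to a constant factor. For large families, the lower bound survives even if only $48\%$ of each family must be envy-free. The difficulty is that the divider chooses whom to disappoint, and can thereby avoid the equalities that drive the unanimous bound. We design a gadget that forces one of two weaker equalities whatever this choice is, and we place copies of it on the edges of an expander.

In Section 5 we carry both lower bounds over to approximate envy-freeness and to indivisible items on a line.

### 1.2 Further Related Work

For proportionality, Segal-Halevi and Nitzan (2019) showed that $O(n\log k)$ cuts suffice to satisfy every member when the families have equal entitlements. Our results therefore separate the two notions: envy-freeness for half of each family can take far more cuts than proportionality for everyone. If the groups may be formed after the valuations are known, connected envy-free divisions always exist (Segal-Halevi and Suksompong, 2021).

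Our upper bounds rest on necklace splitting (Alon, 1987) and on its envy-free refinement for prime powers (Jojić, Panina and Živaljević, 2021). Kawase, Roy and Sanpui (2026) applied that refinement to individuals who must receive bundles of equal length. We use their method of peeling off bundles to pass from prime powers to general $k$.

For indivisible goods, democratic fairness was studied by Segal-Halevi and Suksompong (2019). Manurangsi and Suksompong (2022) related envy-freeness for groups to discrepancy. The idea of putting members with opposite preferences in one group, so that two inequalities become an equality, comes from this line of work; see in particular Dupré la Tour (2026). It is the starting point of our constructions.

## 2 Preliminaries

Write $[k]=\{1,\dots,k\}$. The cake is $[0,1]$, and $\lambda$ denotes length. There are $k\ge2$ families, of sizes $n_1,\dots,n_k\ge1$ summing to $n$. Each member has a *valuation*, which is a finite nonatomic measure on the cake with positive total. Rescaling a valuation does not affect envy-freeness, so we normalize only when convenient.

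A *division with $q$ cuts* splits the cake into $q+1$ possibly empty intervals and gives each interval to a family. The union $A_j$ of the intervals given to family $j$ is its *bundle*. A member of family $j$ with valuation $v$ is *envy-free* if $v(A_j)\ge v(A_h)$ for all $h\in[k]$. For $\theta\in(0,1]$, a division is *$\theta$-unanimous* if each family $j$ has at least $\theta n_j$ envy-free members. Unanimous and democratic envy-freeness are the cases $\theta=1$ and $\theta=1/2$.

All of our lower bounds count cuts in the same way.

**Observation 2.1.** *If $r$ bundles meet an interval in positive length, then the interior of that interval contains at least $r-1$ cuts.*

The upper bounds use three known theorems, in which all measures are nonatomic probability measures on $[0,1]$.

**Theorem 2.2** (Alon, 1987). *Given $d$ measures and $r\ge1$, at most $(r-1)d$ cuts suffice to form $r$ bundles, each worth $1/r$ in every measure.*

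**Theorem 2.3** (Stromquist and Woodall, 1985). *Given $d\ge2$ measures and $\alpha\in[0,1]$, at most $2d-2$ cuts suffice to form a bundle worth $\alpha$ in every measure.*

**Theorem 2.4** (Jojić, Panina and Živaljević, 2021, Theorem 6.9). *Let $p$ be a prime power, and let $v_1,\dots,v_p$ and $\mu_1,\dots,\mu_t$ be measures. At most $(p-1)(t+1)$ cuts suffice to partition the cake into bundles $A_1,\dots,A_p$ such that $v_j(A_j)\ge v_j(A_h)$ and $\mu_i(A_h)=1/p$ for all $j,h\in[p]$ and $i\in[t]$.*

For $t=0$, the last statement is Stromquist's theorem and holds for every $p$. All three theorems also apply to a finite union of intervals. We glue the intervals together and renormalize; each cut of the glued cake gives at most one new cut of the original.

## 3 Unanimous Envy-Freeness

Let $U(n_1,\dots,n_k)$ be the least number of cuts that suffices for a unanimously envy-free division, over all valuations.

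**Theorem 3.1.** *For all $k\ge2$ and all family sizes, $U=U(n_1,\dots,n_k)$ satisfies the following.*

1. *$U\ge(k-1)(n-k+1)$, even for piecewise constant densities with values in $[1/2,3/2]$.*
2. *If $k$ is a prime power, then $U=(k-1)(n-k+1)$.*
3. *For every $k$, we have $U\le k(n-k+1)+O(k^{1.525})$.*

*Proof.* Put $t=n-k$.

*Part 1.* Split the cake into equal blocks $I_0,I_1,\dots,I_t$. Partition $[t]$ into sets $S_1,\dots,S_k$ with $|S_j|=n_j-1$. For each $a\in S_j$, family $j$ has a member with valuation
$$X\mapsto\lambda(X)-\tfrac12\lambda(X\cap I_a).$$
Its remaining member has valuation
$$X\mapsto\lambda(X)+\tfrac12\sum_{a\in S_j}\lambda(X\cap I_a).$$
The valuations in family $j$ sum to $n_j\lambda$.

Consider a unanimously envy-free division and two families $j,h$. The differences $v(A_j)-v(A_h)$, taken over the members of family $j$, are nonnegative and sum to $n_j(\lambda(A_j)-\lambda(A_h))$. Thus $\lambda(A_j)\ge\lambda(A_h)$. As $j$ and $h$ are arbitrary, all bundles have length $1/k$.

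It follows that each of these differences is zero. Hence $\lambda(A_j\cap I_a)=\lambda(A_h\cap I_a)$ for all $a\in S_j$ and all $h$. So each of $I_1,\dots,I_t$ is shared equally among the $k$ bundles. Since the bundles have equal length, so is $I_0$. By Observation 2.1, there are at least $(k-1)(t+1)$ cuts.

*Part 2.* Choose one representative in each family. Apply Theorem 2.4 with the representatives' valuations as $v_1,\dots,v_k$ and the other $t$ valuations as $\mu_1,\dots,\mu_t$. Each representative gets a favorite bundle, and every other member is indifferent among all bundles.

*Part 3.* By Part 2, we may assume that $k$ is not a prime power. Let $p$ be the largest prime below $k$, and let $r=k-p$. By Baker, Harman and Pintz (2001), $r=O(k^{0.525})$. Normalize all valuations.

Use Theorem 2.3 to cut off a set $B$ that all $n$ members value at $r/k$. Use Theorem 2.2 to split $B$ into $r$ bundles that all members value at $1/k$, and give these to the last $r$ families. Divide the rest of the cake among the first $p$ families by Theorem 2.4. Here one representative of each of these families chooses, and the other $n-p$ valuations are split equally.

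A representative values the rest of the cake at $p/k$. Her favorite among its $p$ bundles is therefore worth at least $1/k$ to her, so she is envy-free. Every other member values every bundle at $1/k$. The number of cuts is at most
$$(2n-2)+(r-1)n+(p-1)(n-p+1)=kn-(p-1)^2-2.$$
Since $k^2-(p-1)^2\le2k(r+1)$, this is at most $k(n-k+1)+2k(r+1)$. ∎

Combining Theorem 3.1 with the earlier bound $U\le(k-1)(n-1)$ gives
$$1\le\frac{U}{(k-1)(n-k+1)}\le1+\min\left\{\frac{k-2}{n-k+1},\ \frac1{k-1}+\frac{O(k^{0.525})}{n-k+1}\right\}.$$
Let $\rho=(n-k)/k^{0.525}$. If $k\le\rho$, the first term in the minimum is at most $\rho^{-0.525}$. If $k>\rho$, the second is $O(1/\rho)$. The ratio therefore tends to $1$ as $\rho\to\infty$. Also, $U=\Theta(nk)$ whenever $n\ge2k$.

## 4 Democratic Envy-Freeness

Every unanimously envy-free division is democratically envy-free, so $O(nk)$ cuts suffice here as well. We show that the weaker requirement saves at most a constant factor.

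**Theorem 4.1.** *There is an absolute constant $c>0$ such that the following holds for all $k\ge3$ and $n\ge18k$. There is an instance with piecewise constant densities, and with family sizes differing by at most one, in which every democratically envy-free division has at least $c\,nk$ cuts.*

*If $n\ge300k$, the same holds for $\frac{12}{25}$-unanimous divisions.*

Some conditions on $k$ and on the family sizes are necessary. One cut suffices when $k=2$. If no family has more than two members, then $k-1$ cuts suffice, by applying Stromquist's theorem to one member of each family.

*Proof Sketch.* Most members come in pairs with valuations $\lambda+z$ and $\lambda-z$, for a small signed measure $z$. A few further members care only about length, and they force all bundles to have equal length. A pair then contains an envy-free member exactly when its family's bundle has the largest or the smallest $z$-value.

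We split the cake into $\Theta(n)$ blocks, one for each vertex of an expander. Each edge is owned by a family, which has four pairs whose measures $z$ live on the two blocks of that edge. Suppose that few families share these blocks and that each of the four pairs contains an envy-free member. We show that either the two blocks are shared by the same families, or their largest shares are held by the same families, including the owner.

If there are few cuts, then one of these two outcomes occurs on a large connected subgraph. In the first case, a few bundles cover a constant fraction of the cake. In the second, many families hold a piece of the same block. Both cases give a contradiction.

### 4.1 Proof of Theorem 4.1

We first isolate the two ingredients of the construction.

**Lemma 4.2.** *There is a constant $m_0>400$ such that, for every $m\ge m_0$, there is a $400$-regular simple graph on $m$ vertices in which every set $W$ of at most $m/40$ vertices spans at most $25|W|$ edges.*

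*Proof.* Friedman's theorem (Friedman, 2008; Bordenave, 2020) states that, for fixed $d\ge3$ and $\varepsilon>0$, a uniformly random $d$-regular simple graph has second eigenvalue at most $2\sqrt{d-1}+\varepsilon$ with probability tending to $1$. Since $2\sqrt{399}<40$, for all large $m$ some $400$-regular graph on $m$ vertices has second eigenvalue at most $40$.

Let $M$ be its adjacency matrix. Decompose the indicator vector $\mathbf 1_W$ into a constant vector and a vector orthogonal to the constants. Twice the number of edges spanned by $W$ is then
$$\mathbf 1_W^{\mathsf T}M\mathbf 1_W\le\frac{400|W|^2}{m}+40|W|\le50|W|.\qquad∎$$

For $x\in\mathbb R^k$, let $S(x)=\{h:x_h>0\}$, and let $T(x)$ be the set of indices at which $x$ is largest. An index is *extreme* for $x$ if $x$ is largest or smallest there. Throughout, put $L=3k$.

**Lemma 4.3.** *Let $x,y\in\mathbb R^k$ be nonnegative vectors, each summing to $1$, with $x_o=y_o=0$ for some index $o$. Suppose that $j$ is extreme for each of*
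$$Lx+y,\qquad Lx-y,\qquad Ly+x,\qquad Ly-x.$$

1. *If $x_j=y_j=0$, then $S(x)=S(y)$.*
2. *Otherwise, $T(x)=T(y)$, and this set contains $j$.*

*Proof.* Suppose that $x_j=y_j=0$. The vector $Lx-y$ vanishes at $j$ and has positive sum $L-1$. So it is not largest at $j$, and must be smallest there. Hence $Lx_h\ge y_h$ for all $h$. By symmetry $Ly_h\ge x_h$ for all $h$, and so $S(x)=S(y)$.

Now suppose that $(x_j,y_j)\ne(0,0)$. The vector $Lx+y$ is positive at $j$ and zero at $o$, so it is largest at $j$. Some entry of $x$ is at least $1/k$, and thus $Lx_j+y_j\ge L/k=3$. Since $y_j\le1$, we get $Lx_j-y_j\ge1$. The vector $Lx-y$ is also zero at $o$, so it too is largest at $j$. These two maximality statements give
$$L(x_j-x_h)\ge|y_j-y_h|\qquad\text{for all }h.$$
By symmetry,
$$L(y_j-y_h)\ge|x_j-x_h|\qquad\text{for all }h.$$
Both $x$ and $y$ are therefore largest at $j$, and $x_h=x_j$ if and only if $y_h=y_j$. ∎

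**Graph and blocks.** Let $k\ge k_0:=200m_0$, and let $e\ge1$ be an integer to be chosen later. Put $m=\lceil ek/200\rceil$. Then $m\ge m_0$ and
$$198m\le ek\le200m.\tag{1}$$
The graph of Lemma 4.2 has $200m$ edges. Keep any $ek$ of them, and call the resulting graph $G$. Distribute its edges so that each family *owns* exactly $e$. Split the cake into $m$ blocks $I_a$ of length $1/m$, one for each vertex $a$.

**Edge-Gadget.** An edge has four *types* $(a,b,\sigma)$, where $(a,b)$ is an ordering of its endpoints and $\sigma\in\{-1,1\}$. A *pair* of type $(a,b,\sigma)$ consists of two members with valuations
$$v^{\pm}(X)=\lambda(X)\pm\left(\frac12\lambda(X\cap I_a)+\frac{\sigma}{2L}\lambda(X\cap I_b)\right).$$
Their densities lie in $[1/2,3/2]$, and $v^++v^-=2\lambda$.

**Instance.** Family $j$ consists of $P_j$ pairs, where $4e\le P_j\le8e$, and of $n_j-2P_j$ *neutral* members with valuation $\lambda$. The pairs are chosen so that each of the $4e$ types of the family's edges is used once or twice. In particular, each edge carries at most eight pairs.

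**Proposition 4.4.** *Suppose that every family $j$ satisfies*
$$P_j<\theta n_j\qquad\text{and}\qquad(1-\theta)n_j-P_j\le e/2.\tag{2}$$
*Then every $\theta$-unanimous division of this instance has at least $mk/64000$ cuts.*

*Proof.* Fix such a division $(A_1,\dots,A_k)$.

**Claim 1.** *Every bundle has length $1/k$.*

Suppose that $\lambda(A_j)<\lambda(A_h)$. Then every neutral member of family $j$ envies family $h$. So does at least one member of each of its pairs, because $v^++v^-=2\lambda$. Family $j$ thus has at most $P_j<\theta n_j$ envy-free members, a contradiction. This proves the claim.

For each vertex $a$, define $x^a\in\mathbb R^k$ by
$$x^a_h=m\,\lambda(A_h\cap I_a).$$
This vector is nonnegative and sums to $1$. For a pair of type $(a,b,\sigma)$, put $z=Lx^a+\sigma x^b$. By Claim 1, its members value bundle $h$ at
$$v^\pm(A_h)=\frac1k\pm\frac{z_h}{2Lm}.$$
If the pair belongs to family $j$, then its first member is envy-free exactly when $z$ is largest at $j$. Its second member is envy-free exactly when $z$ is smallest at $j$. All neutral members are envy-free.

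Call a vertex $a$ *heavy* if $|S(x^a)|\ge k/320$, and *light* otherwise. We will show that more than $m/100$ vertices are heavy. Observation 2.1 then gives at least
$$\frac m{100}\left(\frac k{320}-1\right)\ge\frac{mk}{64000}$$
cuts, since $k\ge640$.

Assume, for a contradiction, that at most $m/100$ vertices are heavy. Call an edge *intact* if both of its endpoints are light and every pair on it contains an envy-free member.

**Claim 2.** *At least $63m$ edges are intact.*

Every degree in $G$ is at most $400$, so at most $4m$ edges have a heavy endpoint.

Suppose that both members of a pair of type $(a,b,\sigma)$ are envy-free. Then $Lx^a+\sigma x^b$ is a constant vector, and its entries sum to $L+\sigma>0$. Every index therefore lies in $S(x^a)\cup S(x^b)$, so $a$ or $b$ is heavy. Consequently there are at most $8\cdot4m=32m$ such pairs.

In family $j$, let $w_j$ be the number of pairs with two envy-free members, and let $u_j$ be the number with none. The family has
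$$(n_j-2P_j)+(P_j-u_j+w_j)\ge\theta n_j$$
envy-free members. By (2), this gives $u_j\le w_j+e/2$. Summing over the families, at most $32m+ek/2$ pairs have no envy-free member. By (1), the number of intact edges is at least
$$ek-4m-\left(32m+\frac{ek}2\right)=\frac{ek}2-36m\ge63m.$$
This proves the claim.

Let $\{a,b\}$ be an intact edge with owner $j$. Both endpoints are light, so $x^a$ and $x^b$ vanish at a common index. All four types of the edge are present in family $j$, so $j$ is extreme for the four vectors of Lemma 4.3. By that lemma, we can color the edge

- *red*, in which case $S(x^a)=S(x^b)$; or
- *blue*, in which case $T(x^a)=T(x^b)$ and this set contains $j$.

By Claim 2, one color appears on more than $25m$ edges. Consider the graph formed by these edges on all $m$ vertices. One of its connected components, with vertex set $W$, has more than $25|W|$ edges. Lemma 4.2 then forces $|W|>m/40$, so this component has more than $5m/8$ edges. Each vertex of $W$ is an endpoint of an intact edge and is therefore light.

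Suppose that the component is red. Then $S(x^a)$ is the same set $S$ for all $a\in W$. The blocks of $W$ have total length greater than $1/40$, and up to a null set they are covered by the bundles indexed by $S$. By Claim 1, $|S|>k/40$. This contradicts the lightness of the vertices of $W$.

Suppose instead that the component is blue. Then $T(x^a)$ is the same set $T$ for all $a\in W$, and $T$ contains the owner of every edge of the component. Each family owns only $e$ edges, so (1) gives
$$|T|>\frac{5m}{8e}\ge\frac k{320}.$$
The largest entry of $x^a$ is positive, so $T\subseteq S(x^a)$ for each $a\in W$. This again contradicts lightness. ∎

It remains to choose the parameters and to treat bounded $k$. Put $s=\lfloor n/k\rfloor$, so that every family has size $s$ or $s+1$.

**Large $k$, with $\theta=1/2$.** Let $k\ge k_0$ and $s\ge18$. Take
$$e=\left\lfloor\frac{s-2}8\right\rfloor\ge2.$$
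Give family $j$ one neutral member if $n_j$ is odd and two if $n_j$ is even, and form pairs from the rest. Since $8e+2\le n_j\le8e+10$, we have $4e\le P_j\le4e+4\le8e$. Moreover,
$$0<\frac{n_j}2-P_j\le1\le\frac e2,$$
so (2) holds. Finally, $s+1\le8e+10\le13e$.

**Large $k$, with $\theta=12/25$.** Let $k\ge k_0$ and $s\ge300$. Take
$$e=\left\lceil\frac{3s}{25}\right\rceil-1,\qquad P_j=4e.$$
Then $P_j<12s/25\le\theta n_j$, and in particular $2P_j\le n_j$. Also,
$$(1-\theta)n_j\le\frac{13(s+1)}{25}\le\frac{27s}{50}-\frac92\le\frac{9e}2,$$
so (2) holds. Again $s+1\le13e$.

In both cases $m\ge ek/200\ge n/2600$. Proposition 4.4 therefore gives at least $nk/(2\cdot10^8)$ cuts.

**Bounded $k$.** For $3\le k<k_0$, a linear bound is enough. We use disjoint supports, as Segal-Halevi and Nitzan do. Split the cake into $\lceil n/k\rceil$ blocks, and let the $i$th member of each family value only the $i$th block, uniformly.

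The bundle of an envy-free member must meet her block in positive length. Different envy-free members give different combinations of a family and a block, so there are at least $\theta n$ such combinations. By Observation 2.1, the number of cuts is at least
$$\theta n-\left\lceil\frac nk\right\rceil\ge\left(\frac{12}{25}-\frac13\right)n-1\ge\frac n{10}\ge\frac{nk}{10k_0},$$
where we used $n\ge54$.

Taking $c=\min\{1/(2\cdot10^8),\,1/(10k_0)\}$ completes the proof of Theorem 4.1. ∎

## 5 Approximate Envy-Freeness and Indivisible Items

The proofs above use exact ties, but their conclusions do not depend on exactness. Call a member of family $j$ *$\varepsilon$-envy-free* if $v(A_j)\ge v(A_h)-\varepsilon$ for all $h$.

**Proposition 5.1.** *Suppose that an instance has no $\theta$-unanimous division with at most $q$ cuts. Then there is an $\varepsilon>0$ such that, in every division with at most $q$ cuts, some family $j$ has fewer than $\theta n_j$ members who are $\varepsilon$-envy-free.*

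*Proof.* Otherwise, for each $\varepsilon=1,1/2,1/3,\dots$, take a division with $q$ cuts in which every family has enough $\varepsilon$-envy-free members. Pass to a subsequence along which the assignment of the $q+1$ intervals is fixed, the set of $\varepsilon$-envy-free members is fixed, and the cut positions converge. The valuations are nonatomic, so the value of each bundle converges to its value in the limiting division. That division is $\theta$-unanimous, a contradiction. ∎

Now consider indivisible goods on a line, with additive valuations. A member is *envy-free up to $b$ goods* (EF$b$) if her envy toward each other bundle vanishes after the removal of at most $b$ goods from that bundle. The number of cuts of an allocation is the number of adjacent pairs of goods that go to different families.

**Theorem 5.2.** *For every integer $b\ge1$, the lower bounds of Theorems 3.1 and 4.1 also hold for indivisible goods on a line, with EF$b$ in place of envy-freeness.*

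*Proof.* Take the corresponding cake instance. Let $q$ be the largest integer below the claimed bound, and take $\varepsilon$ from Proposition 5.1. Let $D$ be an upper bound on all densities. Split the cake into $N\ge bD/\varepsilon$ equal intervals, and treat each as a good.

Every good is worth at most $D/N$ to every member, so a member who is EF$b$ is $\varepsilon$-envy-free. An allocation of the goods with at most $q$ cuts is also a division of the cake with at most $q$ cuts. By Proposition 5.1, some family then has too few members who are EF$b$. ∎

## 6 Conclusion

We have shown that envy-free division among $k$ families with $n$ members takes $\Theta(nk)$ cuts in the worst case. This holds for unanimous envy-freeness when $n\ge2k$, and for democratic envy-freeness when $k\ge3$ and $n\ge18k$. In the unanimous case, the exact answer for prime powers is $(k-1)(n-k+1)$, regardless of how the members are distributed among the families.

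We do not know whether this formula holds for every $k$. When $k$ is not a prime power and $n-k$ is positive but much smaller than $k^{0.525}$, our bounds do not determine the order of growth.

For democratic envy-freeness, we made no attempt to optimize the constant, and families of between $3$ and $17$ members are not covered. Our construction also requires the satisfied fraction of each family to be nearly one half. It would be interesting to know whether $\Omega(nk)$ cuts are needed for every fixed positive fraction, once $k$ and the families are large enough.
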